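# Zero-sum switching games beyond the Markovian setting: existence for continuous costs and a sharp uniqueness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamadène and Mu solved the system of doubly reflected BSDEs of a cyclic zero-sum switching game in the Markovian case and left the non-Markovian case open. We solve it for merely continuous costs and Lipschitz drivers $f^i(t,y,z^i)$, with no monotonicity assumption. In their model, existence needs no loop condition. The proof also covers the model in which each player has separate modes. For constant costs we give a necessary and sufficient condition for uniqueness, which settles a question of Hu and Tang. We also prove that the min–max and max–min viscosity solutions coincide without smoothness of the costs, and that the game has a value in strategies.

## 1. Setting and results

### 1.1 The system

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented filtration $(\mathcal F_t)$ and conditional expectations $E_t$. The space $\mathcal S^2$ consists of continuous adapted processes with $E\sup_t|X_t|^2<\infty$. The space $\mathcal H^2$ consists of progressive processes with $E\int_0^T|X_t|^2dt<\infty$.

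Let $I$ be a set of $p\ge2$ modes, and put $|y|=\max_i|y_i|$ on $\mathbb R^I$. The maximizer switches along a set $A$ of directed edges $ij$, $i\ne j$, at costs $a_{ij}$. The minimizer switches along a set $B$ at costs $b_{ij}$. A pair belonging to both sets counts as two edges. The costs are **nonnegative continuous adapted processes**, with no integrability assumption. Set $a_{ii}=b_{ii}=0$ and

$$L^i_t(y)=\max_{j:\,ij\in A}(y_j-a_{ij}(t)),\qquad U^i_t(y)=\min_{k:\,ik\in B}(y_k+b_{ik}(t)),$$

$$D_t=\{y:\ L^i_t(y)\le y_i\le U^i_t(y)\text{ for all }i\},$$

with $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.

The *data* are a terminal value $\xi\in L^2(\mathcal F_T)$ with $\xi\in D_T$, and progressive drivers $f^i$ such that

$$|f^i(t,y,z)-f^i(t,y',z')|\le\kappa(|y-y'|+|z-z'|),\qquad \varphi:=\max_i|f^i(\cdot,0,0)|\in\mathcal H^2 .$$

A *solution* is a triple $(Y,Z,K)$ with $Y\in\mathcal S^2$, $Z$ progressive with $\int_0^T|Z|^2dt<\infty$ a.s., and $K$ continuous, adapted and of finite variation with $K_0=0$, satisfying

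$$
\begin{gathered}
Y^i_t=\xi^i+\int_t^Tf^i(s,Y_s,Z^i_s)\,ds+K^i_T-K^i_t-\int_t^TZ^i_s\,dW_s,\qquad Y_t\in D_t,\\
\int_0^T1_{\{Y^i>L^i(Y)\}}\,dK^{i,+}=\int_0^T1_{\{Y^i<U^i(Y)\}}\,dK^{i,-}=0 .
\end{gathered}\tag{1}
$$

Here $K^i=K^{i,+}-K^{i,-}$ is the Jordan decomposition. This is the solution class of [HM], where separation of the barriers forces the two increasing processes to be mutually singular.

The two standard models are the following.

- **Cyclic model** [HM]. Here $I=\mathbb Z/p\mathbb Z$ and both players switch from $i$ to $i+1$. We write $a_i,b_i$ for the costs.
- **Product model** [HT, DHM]. Here $I=I_1\times I_2$. Each player changes their own coordinate, at a cost that does not depend on the other coordinate.

Both satisfy the following commutation condition.

> **(D)** For all $ij\in A$ and $ik\in B$ there is a mode $l=l(i,j,k)$ such that: $kl\in A$ or $l=k$; $jl\in B$ or $l=j$; and $a_{kl}\le a_{ij}$, $b_{jl}\le b_{ik}$ at all times.

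In the cyclic model take $l=j=k$. In the product model take the fourth corner of the rectangle.

The usual *no-free-loop* condition **(NFL)** says that, at all times and for every cycle, the total cost of its $A$-edges differs from the total cost of its $B$-edges. Cycles are always directed and simple.

### 1.2 Previous results

To my knowledge, the best previous results are these.

- Hamadène and Mu [HM, Theorem 5.2] prove existence and uniqueness in the cyclic model. They assume Markovian data, (NFL), $a_i+b_i>0$, and drivers that are independent of $z$ and nondecreasing in the off-diagonal coordinates of $y$. They state the non-Markovian case as open.
- Hu and Tang [HT] prove existence in the non-Markovian product model. They assume a bounded driver and constant positive costs satisfying strict triangle inequalities. They state uniqueness as open.
- Djehiche, Hamadène and Morlais [DHM] construct viscosity solutions of the min–max and max–min systems of the product model under (NFL), and ask whether the two coincide.
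- Djehiche, Hamadène, Morlais and Zhao [DHMZ] prove that they coincide, and solve (1) uniquely in the Markovian case, under two additional assumptions. One player's costs are $C^{1,2}$ and satisfy strict triangle inequalities, and the driver is bounded in $(y,z)$.
- Hamadène and Mu [HM2] obtain existence and uniqueness results when the costs are Itô processes.
- Hamadène, Martyr and Moriarty [HMM] give a verification theorem for the product game, assuming that a square-integrable solution exists.

### 1.3 New results

For $y\in D_t$, the *slack* of $ij\in A$ is $y_i-y_j+a_{ij}(t)$, and the slack of $ik\in B$ is $y_k+b_{ik}(t)-y_i$. Edges with zero slack are *tight*. They form a directed graph $G_t(y)$ on $I$. A mode is *free* if no tight edge leaves it. It is *pinched* if both a tight $A$-edge and a tight $B$-edge leave it.

**Theorem 1 (existence).** *Assume (D) and one of the following.*

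- **(E1)** *Almost surely, for all $t$ and $y\in D_t$, no cycle of $G_t(y)$ passes through a pinched mode.*
- **(E2)** *The costs of one of the players are semimartingales.*

*Then (1) has a solution for all data.*

*Suppose that, in (E2), the finite-variation parts of that player's costs have total variation in $L^2$, and that each of that player's own cycles has positive cost at all times. Then every solution satisfies $Z\in\mathcal H^2$ and $K^\pm\in\mathcal S^2$.*

Call a time $t$ *degenerate* if, for some $y\in D_t$, a connected component of $G_t(y)$ contains no free mode. Components are taken ignoring orientation. Degeneracy depends only on the costs at time $t$.

**Theorem 2 (uniqueness).**

*(a) If the set of degenerate times is a.s. at most countable, then (1) has at most one solution.*

*(b) For constant costs, uniqueness holds for all data if and only if the costs are not degenerate. In the degenerate case there are constant data with infinitely many solutions.*

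*(c) Under the assumptions of (a) and of the existence statement in Theorem 1, the solutions $Y^{m,n}$ of the penalized equation (4) converge to $Y$ in $\mathcal S^2$ as $m,n\to\infty$ in any manner.*

Summing the equalities around a tight cycle contradicts (NFL). So under (NFL) every $G_t(y)$ is acyclic, (E1) holds, and no time is degenerate.

In the cyclic model, $a_i+b_i>0$ rules out pinched modes. In that model a time is degenerate exactly when $\sum_i c_i=0$ for some choice of $c_i\in\{-a_i(t),b_i(t)\}$. These observations give the first two parts of the next statement.

**Corollary 3.**

*(i) In the cyclic model with $a_i+b_i>0$, a solution always exists. It is unique if (NFL) fails at no more than countably many times.*

*(ii) In both models, (NFL) alone implies existence and uniqueness.*

*(iii) Under the standing assumptions (H0)–(H4) of [DHM], the min–max and max–min viscosity solutions coincide. The same holds under [H0], [H2], [H3] and [H5] of [HM], including for drivers that depend on $z$.*

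Section 6 shows that $Y^i_0$ is the value of the game in strategies. Section 7 shows that (E1) cannot be dropped even at a single time, and that countability in Theorem 2(a) is optimal. It also shows that the open-loop version of the value identity stated in [HM] is false.

**Method.** We use the double penalization of [DHM]. The idea of estimating one penalty uniformly in the other goes back to [HT]. The choice of a mode in Section 3 refines a device from viscosity comparison proofs; see [IK], [DHM] and [HM, Lemma 6.1]. There are three main new steps:

1. Lemma 8 controls constraint violations for rough costs.
2. Proposition 9 upgrades $\mathcal H^2$ convergence to uniform convergence. It replaces the PDE argument of [HM].
3. Proposition 12 constructs a semimartingale between barriers that may touch.

## 2. Two tools

We write $dX\ge dX'$ when $X-X'$ is nondecreasing. The map $Y\mapsto-Y$ exchanges the players and preserves (D). "By symmetry" refers to this map.

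**Lemma 4.** *If $X\ge0$ is a continuous semimartingale, then $1_{\{X=0\}}dX\ge0$. If $\Delta=\max_eX^e$ is a maximum of finitely many continuous semimartingales and $e_t$ is any predictable maximizing index, then*
$$d\Delta\ge\sum_e1_{\{e_t=e\}}\,dX^e .$$

*Proof.* By Tanaka's formula, $\int1_{\{X=0\}}dX$ is half the local time of $X$ at zero. Apply this to $X=\Delta-X^e$, integrate $1_{\{e_t=e\}}$, and sum over $e$. ∎

When $\Delta$ is a positive part, we include the zero process among the $X^e$ and select it on $\{\Delta=0\}$.

**Lemma 5.** *Let $\sigma\le\tau$ be stopping times and let $0\le g\in\mathcal H^2$. Let $\Delta\ge0$ be continuous and adapted, with $E\sup_{[\sigma,\tau]}\Delta^2<\infty$. Suppose that on $[\sigma,\tau]$*
$$d\Delta\ge-(g+\kappa\Delta+\kappa|\zeta|)\,dt+\zeta\,dW,$$
*where $\int_\sigma^\tau|\zeta|^2dt<\infty$ a.s. Then, with $C=C(\kappa,T)$,*

$$E\int_\sigma^\tau|\zeta|^2dt\le C\,E\Big[\Delta_\tau^2+\int_\sigma^\tau\Delta g\,dt\Big],\tag{2}$$

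$$E\sup_{[\sigma,\tau]}\Delta^2\le C\,E\Big[\Delta_\tau^2+\Big(\int_\sigma^\tau g\,dt\Big)^2\Big].\tag{3}$$

*Proof.* For $\lambda=2\kappa+2\kappa^2$, Itô's formula gives
$$d(e^{\lambda t}\Delta^2)\ge e^{\lambda t}\big(\tfrac12|\zeta|^2-2\Delta g\big)dt+2e^{\lambda t}\Delta\zeta\,dW.$$
Localizing and taking expectations gives (2). The Burkholder–Davis–Gundy inequality, together with (2) and Young's inequality, then gives (3). ∎

## 3. Uniqueness

**Proof of Theorem 2(a).** Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions, and put
$$\Delta=|Y-Y'|=\max_{i,\pm}\ \pm(Y^i-Y'^i).$$
Call the index $(i,+)$ *good* at time $t$ if it attains this maximum and
$$Y^i_t>L^i_t(Y_t),\qquad Y'^i_t<U^i_t(Y'_t).$$
Define goodness of $(i,-)$ by exchanging the two solutions.

We claim that a good index exists at every nondegenerate time. Fix such a time, and assume that the maximum is attained with the sign $+$. Put
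$$\delta=Y_t-Y'_t,\qquad S=\{i:\delta_i=\Delta_t\},\qquad y=\tfrac12(Y_t+Y'_t)\in D_t .$$
An edge is tight for $y$ exactly when it is tight for both $Y_t$ and $Y'_t$. In that case $\delta$ takes the same value at its two ends. Hence $S$ is a union of components of $G_t(y)$, and so it contains a mode $i$ that is free for $y$.

Suppose $ij\in A$ were tight for $Y_t$. Its slack for $Y'_t$ would be $\delta_j-\delta_i\le0$, so it would be tight for both. This contradicts the freeness of $i$. Likewise, if $ik\in B$ were tight for $Y'_t$, its slack for $Y_t$ would be $\delta_k-\delta_i\le0$, with the same contradiction. So $(i,+)$ is good.

Select the first good index when there is one, and the first maximizing index otherwise. This selection is predictable. The second case occurs at countably many times, which the continuous processes $K^\pm,K'^\pm$ do not charge.

Neither $dK^{i,+}$ nor $dK'^{i,-}$ charges the set where $(i,+)$ is good, and the symmetric statement holds for $(i,-)$. Lemma 4 therefore gives
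$$d\Delta\ge-\kappa(\Delta+|\zeta|)\,dt+\zeta\,dW,$$
where $\zeta$ is the selected $\pm(Z^i-Z'^i)$. By (3), $Y=Y'$. Uniqueness of the semimartingale decomposition gives $Z=Z'$ and $K=K'$. ∎

**Proof of Theorem 2(b).** One direction is (a). For the other, let $S$ be a component of $G(y)$ without a free mode. Take $\xi=y$. Put $f^i=-1$ if $i\in S$ has an outgoing tight $A$-edge, $f^i=1$ for the other $i\in S$, and $f^i=0$ outside $S$.

Let $u$ be any $C^1$ function with $u(T)=0$, $|u'|\le1$, and $|u|$ smaller than every positive slack at $y$. Set $Y_t=y+u(t)1_S$ and $Z=0$. No tight edge joins $S$ to its complement, so $Y_t$ stays in the domain and has the same tight edges as $y$.

Put $dK^i=-(u'+f^i)\,dt$ for $i\in S$, and $K^i=0$ otherwise. Then $K^i$ is nondecreasing when $f^i=-1$. It is nonincreasing when $f^i=1$, and such a mode has an outgoing tight $B$-edge. Thus every such $u$ gives a solution. ∎

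## 4. The penalized equations

Assume (D) from now on. Put
$$\alpha_i(y)=(L^i_t(y)-y_i)^+,\qquad\beta_i(y)=(y_i-U^i_t(y))^+ .$$
These functions are Lipschitz and vanish at $y=0$. By [PP], for $m,n\ge1$ the equation

$$Y^i_t=\xi^i+\int_t^T\big(f^i(s,Y_s,Z^i_s)+n\alpha_i(Y_s)-m\beta_i(Y_s)\big)ds-\int_t^TZ^i_s\,dW_s\tag{4}$$

has a unique solution $(Y^{m,n},Z^{m,n})\in\mathcal S^2\times\mathcal H^2$. Constants below do not depend on $m,n$. Directly from the definitions,

$$i\text{ maximizes }y_i-y_i'\quad\Longrightarrow\quad\alpha_i(y)\le\alpha_i(y'),\quad\beta_i(y)\ge\beta_i(y').\tag{5}$$

Let $(R,Z^R)\in\mathcal S^2\times\mathcal H^2$ solve the scalar BSDE with terminal value $|\xi|$ and driver $\varphi+\kappa R+\kappa|Z^R|$. Put $R^*=\sup_tR_t$.

**Lemma 6.** *The solution of (4) satisfies $|Y|\le R$. For all stopping times $\sigma\le\tau$,*

$$E\int_\sigma^\tau|Z^i|^2dt\le C+C\,E\int_\sigma^\tau R\,n\alpha_i(Y)\,dt.\tag{6}$$

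*Proof.* By (5) with $y'=0$, $\alpha_i$ vanishes at a largest coordinate and $\beta_i$ vanishes at a smallest one. Lemmas 4 and 5, applied to $(|Y|-R)^+$ with $g=0$, give $|Y|\le R$.

Next apply (2) with
$$\Delta=Y^i+R\in[0,2R],\qquad\zeta=Z^i+Z^R,\qquad g=2(\varphi+\kappa R+\kappa|Z^R|)+n\alpha_i(Y).$$
The term $m\beta_i$ has the favourable sign and is dropped. This gives (6). ∎

A *penalization limit* is an $\mathcal H^2$-limit of a sequence $Y^\nu=Y^{m_\nu,n_\nu}$ with $m_\nu,n_\nu\to\infty$.

**Lemma 7.** *A penalization limit exists.*

*Proof.* For $\phi\in\mathcal H^2$, let $\Psi^{m,n}(\phi)$ solve (4) with the frozen driver $f^i(t,\phi_t,z)$. By (5) and Lemmas 4 and 5,
$$E|\Psi^{m,n}(\phi)_t-\Psi^{m,n}(\phi')_t|^2\le C\int_t^TE|\phi_s-\phi'_s|^2ds .$$
So for one sufficiently large $\lambda$, all the maps $\Psi^{m,n}$ are $\frac12$-contractions for the norm $\|\phi\|^2=E\int_0^Te^{\lambda t}|\phi_t|^2dt$.

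The same argument, applied to the largest positive part of the coordinate differences, shows that $\Psi^{m,n}(\phi)$ is nondecreasing in $n$ and nonincreasing in $m$. This family is dominated, by Lemma 6 for the frozen driver. Hence
$$\Psi(\phi)=\lim_m\lim_n\Psi^{m,n}(\phi)$$
exists in $\mathcal H^2$, and $\Psi$ is a $\frac12$-contraction. Let $Y$ be its fixed point. Since $Y^{m,n}$ is the fixed point of $\Psi^{m,n}$,

$$\|Y^{m,n}-Y\|\le2\|\Psi^{m,n}(Y)-Y\|.\tag{7}$$

The right side tends to zero along a suitable diagonal sequence. ∎

### 4.1 Constraint violations

**Lemma 8.** *Let $\tilde a_{ij}$, $ij\in A$, be nonnegative continuous semimartingales satisfying the inequalities $\tilde a_{kl}\le\tilde a_{ij}$ of (D). Let $\Gamma$ be the sum of the total variation processes of their finite-variation parts, and put $\varepsilon_t=\max_{ij}|a_{ij}(t)-\tilde a_{ij}(t)|$. If $\tau$ is a stopping time with $R\le M$ on $[0,\tau]$, then*

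$$nE\int_0^\tau|\alpha(Y^{m,n})|\,dt\le C_M\Big(1+E\Gamma_\tau+nE\int_0^\tau\varepsilon\,dt\Big).\tag{8}$$

*Proof.* Write $Y=Y^{m,n}$. For an $A$-walk $\pi$ from $i$ to $j$, let $|\pi|$ be its length and $\tilde a(\pi)$ its total $\tilde a$-cost. Put
$$v(\pi)=Y^j-Y^i-\tilde a(\pi),\qquad c_r=r(2p-r),\qquad\Phi=\max_{1\le|\pi|\le p-1}\frac{v(\pi)^+}{c_{|\pi|}} .$$
The numbers $c_r$ increase for $0\le r\le p$ and have second difference $-2$. Erasing a cycle from a walk does not decrease $v$. Therefore

$$v(\pi)\le c_{|\pi|}\Phi\qquad\text{whenever }0\le|\pi|\le p.\tag{9}$$

Suppose that $\Phi>0$ is attained by a walk $\pi=(i_0,\dots,i_r)$ from $i$ to $j$. We claim that

$$\alpha_i(Y)-\alpha_j(Y)\ge2\Phi-2\varepsilon,\qquad\beta_i(Y)\le\beta_j(Y).\tag{10}$$

Applying (9) to $\pi$ with its first edge removed gives $\alpha_i\ge(c_r-c_{r-1})\Phi-\varepsilon$. Applying it to the one-edge extensions of $\pi$ gives $\alpha_j\le(c_{r+1}-c_r)\Phi+\varepsilon$. Subtraction proves the first inequality.

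For the second, we may assume that $\beta_i=Y^i-Y^k-b_{ik}>0$ for some $ik\in B$. Transport this edge along $\pi$ using (D). That is, put $k_0=k$ and $k_{s+1}=l(i_s,i_{s+1},k_s)$, with the convention $k_{s+1}=i_{s+1}$ if $k_s=i_s$.

After deleting stationary steps, we obtain an $A$-walk $\pi'$ from $k$ to $l:=k_r$, with $|\pi'|\le r$ and $\tilde a(\pi')\le\tilde a(\pi)$. Moreover $jl\in B$ or $l=j$, and $b_{jl}\le b_{ik}$. Hence
$$c_r\Phi+\beta_i=Y^j-Y^k-\tilde a(\pi)-b_{ik}\le(Y^j-Y^l-b_{jl})+v(\pi')\le\beta_j+c_r\Phi .$$
This proves (10).

The drift of $Y^j-Y^i$ is $f^i-f^j+n(\alpha_i-\alpha_j)+m(\beta_j-\beta_i)$. Put $F_t=\max_i|f^i(t,Y_t,Z^i_t)|$. Since $r\le c_r\le p^2$, Lemma 4 and (10) give
$$d\Phi\ge\big(2np^{-2}\Phi-2n\varepsilon-2F\big)dt-d\Gamma+d(\text{local martingale}).$$

Let $x$ be the left side of (8), which is finite. On $[0,\tau]$ we have $0\le\Phi\le2M$ and $|\alpha|\le2p\Phi+\varepsilon$. By (6), $E\int_0^\tau F\,dt\le C_M\sqrt{1+x}$. Localizing and taking expectations, we obtain
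$$x\le C_M\Big(\sqrt{1+x}+E\Gamma_\tau+nE\int_0^\tau\varepsilon\,dt\Big).$$
Young's inequality gives (8). ∎

Apply the lemma to the averages $\tilde a(t)=h^{-1}\int_{t-h}^ta(s\vee0)\,ds$, which inherit the inequalities in (D). Take $M$ larger than the initial values of $R$ and of the costs. Let $\tau$ be the first time one of these processes reaches $M$, capped at $T$. Then $\Gamma_\tau$ is bounded for fixed $h$.

Divide (8) by $n$. Let $n\to\infty$, then $h\to0$, then $M\to\infty$. Since $|\alpha(Y^{m,n})|\le2R$, we obtain the first of the following limits, and the second follows by symmetry:

$$\lim_{n\to\infty}\sup_m\|\alpha(Y^{m,n})\|_{\mathcal H^2}=0,\qquad\lim_{m\to\infty}\sup_n\|\beta(Y^{m,n})\|_{\mathcal H^2}=0.\tag{11}$$

### 4.2 Uniform convergence

**Proposition 9.** *If $Y^\nu\to Y$ in $\mathcal H^2$ and $m_\nu,n_\nu\to\infty$, then a subsequence converges in $\mathcal S^2$. The continuous version of $Y$ satisfies $Y_T=\xi$ and $Y_t\in D_t$ for all $t$.*

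*Proof.* We show that $Y^\nu$ is uniformly close to a process determined by its values at finitely many times.

*Step 1: a grid.* Put $e^\nu_t=|\alpha(Y^\nu_t)|+|\beta(Y^\nu_t)|$, so that $e^\nu_T=0$. By (11), we may pass to a subsequence such that $Y^\nu_t\to Y_t$ and $e^\nu_t\to0$ in $L^2$ for every $t$ in a set $\mathcal T$ of full Lebesgue measure.

By continuity of translations in $L^2$,
$$\varpi(h):=\int_h^TE|Y_t-Y_{t-h}|^2dt\to0\qquad(h\to0).$$
Fix $h<T/2$. For $\vartheta\in(0,h)$, consider the partition $0=t_0<\dots<t_q=T$ whose interior points are $(\vartheta+h\mathbb Z)\cap(0,T)$. By averaging over $\vartheta$, we can choose it so that all interior points lie in $\mathcal T$ and

$$h\sum_{r=2}^{q-1}E|Y_{t_r}-Y_{t_{r-1}}|^2\le\varpi(h).\tag{12}$$

Let $w_h$ be the largest oscillation of any cost on an interval of length at most $h$. Put
$$\delta_h=\min(2R^*,pw_h),\qquad\delta^\nu=\delta_h+p\sum_{r=1}^qe^\nu_{t_r}.$$
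Then $\delta^\nu\to\delta_h$ in $L^2$ as $\nu\to\infty$, and $\delta_h\to0$ in $L^2$ as $h\to0$.

*Step 2: a martingale barrier on each cell.* Fix a cell $[s,u]=[t_{r-1},t_r]$. Put $a^\flat_{ij}=\min_{[s,u]}a_{ij}$ and
$$\eta^i=\max_\pi\big(Y^{\nu,\,\mathrm{end}(\pi)}_u-a^\flat(\pi)\big).$$
The maximum is over all $A$-walks starting at $i$, including the trivial walk. It is attained on a simple path, because the costs are nonnegative. Therefore
$$0\le\eta^i-Y^{\nu,i}_u\le\delta^\nu,\qquad\eta^j-\eta^i\le a^\flat_{ij}\le a_{ij}(t)\quad(ij\in A,\ t\in[s,u]).$$

Let $N_t=E_t\eta$ and write $dN=Z^NdW$. Conditioning the last inequality on $\mathcal F_t$ shows that $\alpha(N_t)=0$ on $[s,u]$.

Put $\Delta^r=\max_i(Y^{\nu,i}-N^i)^+$, so that $\Delta^r_u=0$. At a maximizing mode, (5) gives $\alpha_i(Y^\nu)=0$, and the other penalty has the favourable sign. So Lemmas 4 and 5 apply with $g=\varphi+\kappa R+\kappa\max_i|Z^{N,i}|$. Moreover,
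$$E\int_s^u|Z^{N,i}|^2dt=E(\eta^i-E_s\eta^i)^2\le E(\eta^i-Y^{\nu,i}_s)^2 .$$
By (3) and the Cauchy–Schwarz inequality,
$$E\sup_{[s,u]}(\Delta^r)^2\le Ch\,E\Big[\int_s^u(\varphi^2+R^2)\,dt+(\delta^\nu)^2+|Y^\nu_u-Y^\nu_s|^2\Big].$$

Sum over the cells. Use $qh\le2T$, use (12) on the interior cells, and use $|Y^\nu|\le R^*$ on the two end cells. This gives
$$\limsup_\nu\sum_rE\sup(\Delta^r)^2\le C\big(h+E\delta_h^2+\varpi(h)\big).$$

*Step 3: the Cauchy property.* On the $r$-th cell,
$$Y^{\nu,i}_t-E_tY^{\nu,i}_{t_r}\le\Delta^r_t+E_t\delta^\nu.$$
The symmetric construction gives a corresponding lower bound. By Doob's inequality,
$$\limsup_\nu E\max_r\sup_{t\in[t_{r-1},t_r]}|Y^\nu_t-E_tY^\nu_{t_r}|^2\le C\big(h+E\delta_h^2+\varpi(h)\big).$$
For fixed $h$, the finitely many martingales $E_tY^\nu_{t_r}$ converge in $\mathcal S^2$. The right side tends to zero with $h$. Hence $(Y^\nu)$ is Cauchy in $\mathcal S^2$. Finally, $Y_t\in D_t$ follows from (11) and continuity. ∎

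## 5. Penalization limits are solutions

Fix a penalization limit $Y$. By Proposition 9, we may assume that $Y^\nu\to Y$ in $\mathcal S^2$ and a.s. uniformly. A hypothesis "on $[\sigma,\tau]$" is required only on the event $\{\sigma<\tau\}$.

**Lemma 10.** *Let $\sigma\le\tau$ be stopping times. If $Y^i>L^i(Y)$ on $[\sigma,\tau]$, then $Y^i$ is a semimartingale there, and its martingale integrand $Z^i$ satisfies*
$$dY^i\ge-f^i(t,Y,Z^i)\,dt+Z^idW.$$
*If instead $Y^i<U^i(Y)$ on $[\sigma,\tau]$, the same holds with the inequality reversed.*

*Proof.* Let $\tau_\nu$ be the first time $t\ge\sigma$ at which $Y^{\nu,i}_t\le L^i_t(Y^\nu_t)$, capped at $\tau$. Put $\rho_N=\inf_{\nu\ge N}\tau_\nu$. By uniform convergence, almost surely $\rho_N=\tau$ for all large $N$. So it suffices to work on $[\sigma,\rho_N]$.

On this interval, for $\nu\ge N$,
$$dY^{\nu,i}=-f^i(t,Y^\nu,Z^{\nu,i})\,dt+dH^\nu+Z^{\nu,i}dW,$$
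with $H^\nu$ nondecreasing and $H^\nu_\sigma=0$. By (6), the $Z^{\nu,i}$ are bounded in $\mathcal H^2$ on the interval. The equation then shows that $H^\nu_{\rho_N}$ is bounded in $L^2$.

Itô's formula for $(Y^{\nu,i}-Y^{\nu',i})^2$ now gives
$$E\int_\sigma^{\rho_N}|Z^{\nu,i}-Z^{\nu',i}|^2dt\le\|Y^\nu-Y^{\nu'}\|_{\mathcal S^2}^2+C\|Y^\nu-Y^{\nu'}\|_{\mathcal S^2}.$$
So $Z^{\nu,i}$ converges in $\mathcal H^2$ on the interval, and $H^\nu$ converges in $\mathcal S^2$ to a nondecreasing process. The second assertion follows by symmetry. ∎

The next lemma is a local form of Mokobodzki's criterion.

**Lemma 11.** *Let $X$ be a continuous semimartingale on $[\sigma,\tau]$. Suppose that on this interval*
$$Y^i>X\ \Rightarrow\ Y^i>L^i(Y),\qquad Y^i<X\ \Rightarrow\ Y^i<U^i(Y).$$
*Then $Y^i$ is a semimartingale on $[\sigma,\tau]$.*

*Proof.* Write $dX=dH+Z^XdW$ with $H$ of finite variation. Put
$$V=Y^i-X,\qquad d\Theta=e^V\big[(\varphi+\kappa R+\kappa|Z^X|+\kappa^2/2)\,dt+|dH|\big].$$

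Fix $\epsilon>0$. The successive passages of $V$ between the levels $\epsilon$ and $\epsilon/2$ split $[\sigma,\tau]$ into a.s. finitely many stochastic intervals. On each of them, either $V\le\epsilon$ throughout or $V\ge\epsilon/2$ throughout.

On intervals of the first kind, $e^{V\vee\epsilon}$ is constant. On intervals of the second kind, Lemma 10 applies. With $\zeta=Z^i-Z^X$, Itô's formula and the inequality $\frac12|\zeta|^2-\kappa|\zeta|\ge-\kappa^2/2$ give
$$de^V\ge-d\Theta+e^V\zeta\,dW.$$
By Lemma 4, $e^{V\vee\epsilon}+\Theta$ is therefore a local submartingale on $[\sigma,\tau]$.

As $\epsilon\to0$, these processes converge to $e^{V^+}+\Theta$, with error at most $e^\epsilon-1$. After stopping, their increments from time $\sigma$ are uniformly bounded, so the limit is also a local submartingale. Thus $V^+$ is a semimartingale. By symmetry, so is $V^-$. ∎

**Proposition 12.** *Under (E1) or (E2), $Y$ is a semimartingale.*

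*Proof under (E2).* Suppose the $a_{ij}$ are semimartingales. Apply Lemma 8 with $\tilde a=a$, choosing $\tau$ so that $R$ and $\Gamma$ are bounded on $[0,\tau]$. Then $n_\nu E\int_0^\tau|\alpha(Y^\nu)|dt$ is bounded. By (6), so is $E\int_0^\tau|Z^\nu|^2dt$. Taking expectations in (4) then bounds $m_\nu E\int_0^\tau\beta_i(Y^\nu)dt$.

So the drift of $Y^\nu$ on $[0,\tau]$ has bounded expected total variation. Passing to the limit, for every partition $(t_r)$,
$$\sum_rE\big|E_{t_r}[Y^i_{t_{r+1}\wedge\tau}-Y^i_{t_r\wedge\tau}]\big|\le C .$$
Thus $Y^i_{\cdot\wedge\tau}$ is a continuous quasimartingale, hence a semimartingale [P, Chapter III]. As the bounds defining $\tau$ increase, $\tau$ equals $T$ eventually, almost surely.

*Proof under (E1).* Call a set $G$ of edges *ordered* if the modes can be given integer ranks with the following property: whenever $ij\in A$ and $ik\in B$ both belong to $G$, the modes $j$, $k$ and $l(i,j,k)$ have smaller rank than $i$. Subsets of ordered sets are ordered.

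*Step 1: every $G_t(y)$ is ordered.* If $ij\in A$ and $ik\in B$ are tight, then
$$y_j-y_k=a_{ij}+b_{ik}\ge a_{kl}+b_{jl}\ge(y_l-y_k)+(y_j-y_l).$$
Equality holds throughout, so $l=j$ or $jl$ is tight. Hence $j,k,l$ are reachable from $i$ by nontrivial walks in $G_t(y)$. Since $i$ is pinched, (E1) shows that $i$ is not reachable from any of them. So we may rank each mode by the number of modes reachable from it, itself included.

*Step 2: localization.* Let $G_t^\epsilon$ be the set of edges whose slack at $(t,Y_t)$ is at most $\epsilon$. For almost every $\omega$ there is $\epsilon(\omega)>0$ such that $G_t^{\epsilon(\omega)}$ is ordered for all $t$. Otherwise, one fixed non-ordered set would equal $G_{t_n}^{\epsilon_n}$ along sequences $\epsilon_n\to0$ and $t_n\to t$. By continuity it would be contained in $G_t(Y_t)$, contradicting Step 1.

Put $\sigma_0=0$. Given $\sigma_r$, let $\epsilon_r$ be the largest number in $\{1,\frac12,\frac13,\dots\}$ for which $G_{\sigma_r}^{\epsilon_r}$ is ordered. Let $\sigma_{r+1}$ be the first later time at which some slack has changed by $\epsilon_r$, capped at $T$.

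The $\epsilon_r$ are bounded away from zero along each path. By uniform continuity, $\sigma_r=T$ eventually. Edges outside $G_{\sigma_r}^{\epsilon_r}$ have positive slack on $[\sigma_r,\sigma_{r+1}]$.

Splitting according to the $\mathcal F_{\sigma_r}$-measurable value of this set, we may work on a stochastic interval on which all tight edges belong to one fixed ordered set $G$.

*Step 3: induction on the rank.* If no $A$-edge of $G$ leaves $i$, or no $B$-edge of $G$ leaves $i$, then Lemma 10 shows that $Y^i$ is a semimartingale. Otherwise put
$$X=\max_{j:\,ij\in A\cap G}\ \min_{k:\,ik\in B\cap G}\big(Y^j+Y^k-Y^{l(i,j,k)}\big).$$
Only modes of smaller rank occur, so $X$ is a semimartingale by induction.

By (D) and $Y_t\in D_t$, we have $Y^k-Y^l\ge-a_{ij}$ and $Y^j-Y^l\le b_{ik}$. Therefore
$$\max_{ij\in A\cap G}(Y^j-a_{ij})\le X\le\min_{ik\in B\cap G}(Y^k+b_{ik}).$$
Edges outside $G$ have positive slack, so Lemma 11 applies. ∎

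**Proof of Theorem 1.** Take a penalization limit $Y$, which exists by Lemma 7. By Proposition 12 and martingale representation, we can write
$$dY^i=-f^i(t,Y,Z^i)\,dt-dK^i+Z^idW,$$
with $K^i$ continuous and of finite variation.

For rational $s\in[0,T)$ and rational $\epsilon>0$, let $\tau$ be the first time $t\ge s$ at which $Y^i_t-L^i_t(Y_t)\le\epsilon$, capped at $T$. By Lemma 10, $K^i$ is nonincreasing on $[s,\tau]$. These countably many intervals cover $\{Y^i>L^i(Y)\}\cap(0,T)$, so $dK^{i,+}$ does not charge that set. The condition on $K^{i,-}$ follows by symmetry. With Proposition 9, this shows that **every penalization limit solves (1)**.

For the integrability assertion, take any solution, and suppose the assumptions concern the costs $a$. Define $\Gamma$ as in Lemma 8 with $\tilde a=a$. Put
$$dQ^i=f^i(t,Y,Z^i)\,dt+dK^i,\qquad F=\max_j|f^j(t,Y,Z^j)|.$$
Apply Lemma 4 to the slack of $ij\in A$. It gives $dQ^i\le dQ^j+d\Gamma$ on the set where this edge is tight.

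There is no tight $A$-cycle. So tight $A$-edges lead from $i$, in fewer than $p$ steps, to a mode $j$ with $Y^j>L^j(Y)$, and there $dQ^j\le F\,dt$. Partitioning time according to the tight graph yields

$$dQ^i\le F\,dt+p\,d\Gamma.\tag{13}$$

Let $N_t=E_t\sup_s|Y_s|$, so that $Y^i+N\ge0$. Apply Itô's formula to $(Y^i+N)^2$ up to a time $\tau$ at which $\int_0^\tau|Z|^2dt$ is bounded. Using (13) and summing over $i$ gives
$$E\int_0^\tau|Z|^2dt\le C+C\Big(E\int_0^\tau|Z|^2dt\Big)^{1/2},$$
with $C$ independent of $\tau$. Hence $Z\in\mathcal H^2$, and the equation gives $Q^i_T\in L^2$.

By (13), the positive variation of $Q^i$ is in $L^2$. Therefore so are the total variations of $Q^i$ and $K^i$. ∎

**Proof of Theorem 2(c).** Let $Y$ be the fixed point in Lemma 7. It is a penalization limit, so it is the unique solution.

Both iterated limits of $\Psi^{m,n}(Y)$ are penalization limits for the frozen driver. They therefore solve the same system, and by Theorem 2(a) both equal $Y$. By monotonicity,
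$$\lim_{m'}\Psi^{m',n}(Y)\le\Psi^{m,n}(Y)\le\lim_{n'}\Psi^{m,n'}(Y).$$
So $\Psi^{m,n}(Y)\to Y$ in $\mathcal H^2$ as $m,n\to\infty$ jointly. By (7), $Y^{m,n}\to Y$ in $\mathcal H^2$. Applying Proposition 9 to subsequences gives convergence in $\mathcal S^2$. ∎

**Proof of Corollary 3(iii).** Let the data be functions of the diffusion started at $(t,x)$, and put $v^{m,n}(t,x)=Y_t^{m,n}$. Under the stated hypotheses, it is known that $\lim_m\lim_nv^{m,n}$ is the unique continuous viscosity solution of polynomial growth of the min–max system, and that $\lim_n\lim_mv^{m,n}$ is that of the max–min system. See [DHM, Sections 3 and 5], summarized in [DHMZ, Section 2], and [HM, Proposition 4.2, Theorem 4.3, Corollary 4.4].

The hypotheses include (NFL). So the joint limit exists by Theorem 2(c), and the two iterated limits agree. ∎

## 6. The game

In this section the drivers do not depend on $(y,z)$. Assume (D), and assume that a.s. every $G_t(y)$ is acyclic, as is the case under (NFL). Let $Y$ be the unique solution of (1).

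Play starts at time $\rho_0=0$ in mode $i$. At stage $n\ge0$, each player proposes a stopping time in $[\rho_n,T]$. If this time is less than $T$, the player also proposes one of their edges out of the current mode, measurable at that time.

Let $\rho_{n+1}$ be the earlier of the two times. If $\rho_{n+1}=T$, play ends. Otherwise the corresponding switch is made and its owner pays the cost. Ties go to the maximizer.

A *strategy* specifies each proposal as a function of the preceding switches. It is *admissible* if, against every opposing strategy, it makes a.s. finitely many switches and its total cost is integrable. For admissible strategies $\mathsf a,\mathsf b$, let $\theta$ be the mode process and $C^A,C^B$ the cumulative costs. The payoff is
$$J_i(\mathsf a,\mathsf b)=E\,\Pi,\qquad\Pi=\xi^{\theta_T}+\int_0^Tf^{\theta_t}(t)\,dt-C^A_T+C^B_T .$$

**Theorem 13.** *Over admissible strategies,*
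$$Y^i_0=\sup_{\mathsf a}\inf_{\mathsf b}J_i(\mathsf a,\mathsf b)=\inf_{\mathsf b}\sup_{\mathsf a}J_i(\mathsf a,\mathsf b).$$
*Each player has $\epsilon$-optimal strategies with a bounded number of switches and square-integrable total cost. In particular, the identity also holds if admissibility requires square-integrable costs.*

No integrability of $Z$ and no monotonicity of the costs is needed.

*Proof.* Define $\mathsf a_N$ as follows. At stages $n<N$, propose the first time at which an $A$-edge out of the current mode is tight for $Y$, together with the first such edge. Propose $T$ if there is no such time, and at all later stages. This truncates the hitting rule used in [HMM] and [HM]. A tight switch costs at most $2\sup_t|Y_t|$, so the total cost is in $L^2$.

Fix an admissible $\mathsf b$. For $t\le\rho_N$, count only those of the first $N$ switches made by time $t$, and let $S_t$ be the sum of their slacks. The maximizer's switches have zero slack, and $K^{\theta,+}$ does not increase between switches. Hence (1) gives

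$$Y^i_0+M_t+S_t\le Y_t^{\theta_t}+\int_0^tf^{\theta_s}(s)\,ds-C^A_t+C^B_t,\qquad M_t=\int_0^{t\wedge\rho_N}Z^{\theta_s}_s\,dW_s.\tag{14}$$

The local martingale $M$ is thus bounded above by an integrable variable. By Fatou's lemma, $EM_T\ge0$.

Put $\Xi=2\sup_t|Y_t|+\int_0^T\varphi\,dt$. After the first $N$ switches the maximizer pays nothing, so

$$\Pi\ge Y^i_0+M_T+S_{\rho_N}-\Xi\,1_{\{\rho_N<T\}}.\tag{15}$$

We now show that forcing many switches is expensive for the minimizer. By acyclicity and continuity, there is a random $\eta>0$ such that the slacks around every cycle sum to at least $2\eta$ at every time. There is also a random $\delta>0$ such that each slack oscillates by at most $\eta/p$ on intervals of length $\delta$. Neither variable depends on the strategies.

Any $p$ consecutive switches contain a cycle. If they occur within time $\delta$, their slacks sum to at least $\eta$. At most $T/\delta$ disjoint blocks of switches can last longer than $\delta$. Therefore, on $\{\rho_N<T\}$,
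$$S_{\rho_N}\ge\Lambda_N:=\eta\big(\lfloor N/p\rfloor-T/\delta\big)^+ .$$

By (15),
$$\inf_{\mathsf b}J_i(\mathsf a_N,\mathsf b)\ge Y^i_0-E(\Xi-\Lambda_N)^+.$$
Since $\Lambda_N\to\infty$ a.s., the last term tends to zero. Thus $\sup\inf J_i\ge Y^i_0$.

The tie rule played no role, so symmetry gives $\inf\sup J_i\le Y^i_0$. Since always $\sup\inf J_i\le\inf\sup J_i$, the theorem follows. ∎

## 7. Sharpness

**Example A: uniqueness can fail under the hypotheses of [HT].** Take the product model on $\{1,2\}^2$ with all costs equal to $1$. At the point $y_{11}=y_{22}=0$, $y_{12}=y_{21}=1$, the cycle $11\to21\to22\to12\to11$ is tight.

Take $\xi=y$, $f^{11}=f^{22}=-1$ and $f^{12}=f^{21}=1$. As in Section 3, $Y^{ij}_t=y_{ij}+c(T-t)$ gives a solution for every $c\in[-1,1]$.

Theorem 2(b) identifies exactly the constant costs for which such a failure occurs. They violate (NFL), so they lie in a finite union of hyperplanes.

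**Example B: countability in Theorem 2(a) is optimal.** Let $F\subset[0,T]$ be any uncountable closed set, and let $\mu$ be an atomless probability measure on $F$. Put $c_t=1+\mu([0,t])$. In the cyclic model with $p=2$, take
$$a_1=c_t,\quad b_2=c_t+\operatorname{dist}(t,F),\quad a_2=1,\quad b_1=2,\quad f=0,\quad\xi=(0,2).$$
The set of degenerate times is exactly $F$. Both $Y=(2-c_t,\,2)$, with $dK^{1,+}=\mu$, and $Y=(0,\,c_t)$, with $dK^{2,-}=\mu$, are solutions.

**Example C: existence can fail if (E1) fails at a single time.** Take the cyclic model with $p=3$, $T=1$ and $f=0$. Put $t_n=1/n$ and $x_n=(-1)^n/n$ for $n\ge1$. Define a continuous path $y$, linear on each $[t_{n+1},t_n]$, by $y(0)=0$ and
$$y_{n+r}(t_n)=x_{n+r},\qquad r=0,1,2,$$
where the subscripts of $y$ are read modulo $3$.

On $[t_{n+1},t_n]$ only coordinate $n$ moves. As time decreases, it moves towards coordinate $n+1$ without reaching it. Since $\sum_n|x_n-x_{n+3}|=\infty$, the path has infinite variation.

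Let $F_i$ be the closure of the union of the intervals on which coordinate $i$ moves. Take $\xi=y(1)$ and
$$a_i(t)=b_i(t)=|y_i(t)-y_{i+1}(t)|+i\cdot\operatorname{dist}(t,F_i)^2,\qquad i=1,2,3 .$$
These costs are continuous, and they are positive for $t>0$. So (E1) holds at every $t>0$.

The moving coordinate always sits on the barrier that pushes it in its direction of motion. Hence $y$ solves (1), with $Z=0$, on each interval $[\epsilon,1]$.

On each $[t_{n+1},t_n]$, every signed sum of the costs is piecewise quadratic with nonzero leading coefficient. So there are only countably many degenerate times. By the proof of Theorem 2(a) on $[\epsilon,1]$, any solution on $[0,1]$ must equal $y$. But a deterministic path of infinite variation is not a semimartingale. So no solution exists.

**Example D: strategies are needed in Theorem 13.** Theorems 3.6, 3.8 and 3.9 of the arXiv version of [HM] assert that $\sup_u\inf_vJ=\inf_v\sup_uJ$ over *open-loop controls*, meaning sequences of switching times that do not react to the opponent. The proofs rely on the inequality $\inf_v\sup_uJ(u,v)\le\sup_uJ(u,v^*(u))$, which need not hold when $v^*$ depends on $u$.

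The identity itself can fail. Take the cyclic model with
$$p=2,\quad T=10,\quad f^1=1,\quad f^2=0,\quad\xi=0,\quad a_i=1,\quad b_i=2,$$
starting in mode $1$. All the hypotheses of those theorems hold. Below, $\delta\in(0,1)$ is chosen outside a countable set so that there are a.s. no ties before $T$.

Given a control $v$ with $N$ switches, let the maximizer switch at time $\delta$ after each of them, whenever this is before $T$. The system spends time at most $\delta N$ in mode $2$. The payoff is at least $10-\delta N-N+2N\ge10$. Hence $\inf_v\sup_uJ\ge10$.

Given a control $u$, compare two replies: never switching, and switching once at time $\delta$. After time $\delta$ they produce opposite modes. So the two payoffs sum to at most $10+\delta+2$. Letting $\delta\to0$ gives $\sup_u\inf_vJ\le6$.

## References

- **[DHM]** B. Djehiche, S. Hamadène, M.-A. Morlais, *Viscosity solutions of systems of variational inequalities with interconnected bilateral obstacles*, Funkcial. Ekvac. 58 (2015); arXiv:1211.4991.
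- **[DHMZ]** B. Djehiche, S. Hamadène, M.-A. Morlais, X. Zhao, *On the equality of solutions of max–min and min–max systems of variational inequalities with interconnected bilateral obstacles*, J. Math. Anal. Appl. 452 (2017); arXiv:1408.4282.
- **[HM]** S. Hamadène, T. Mu, *Zero-sum switching game, systems of reflected backward SDEs and parabolic PDEs with bilateral interconnected obstacles*, arXiv:2006.15883.
- **[HM2]** S. Hamadène, T. Mu, *Systems of reflected BSDEs with interconnected bilateral obstacles: existence, uniqueness and applications*, HAL hal-01973450.
- **[HMM]** S. Hamadène, R. Martyr, J. Moriarty, *A probabilistic verification theorem for the finite horizon two-player zero-sum optimal switching game in continuous time*, Adv. Appl. Probab. 51 (2019); arXiv:1806.00345.
- **[HT]** Y. Hu, S. Tang, *Switching game of backward stochastic differential equations and associated system of obliquely reflected backward stochastic differential equations*, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:0806.2058.
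- **[IK]** H. Ishii, S. Koike, *Viscosity solutions of a system of nonlinear second-order elliptic PDEs arising in switching games*, Funkcial. Ekvac. 34 (1991).
- **[PP]** É. Pardoux, S. Peng, *Adapted solution of a backward stochastic differential equation*, Systems Control Lett. 14 (1990).
- **[P]** P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2005.
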